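\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\fl}{\mathrm{flat}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\bc}{bar}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Half-spaces determine Gaussian isoperimetry at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a log-concave probability measure in $\R^n$ and let $0<t\le 1/2$.
We prove that if the Gaussian isoperimetric inequality
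\[
\mu^+(A)\ \ge\ \kappa\,\mu(A)\sqrt{\log(1/\mu(A))}
\]
holds for the half-spaces of measure at most $t$, then it holds with constant $c\kappa$ for all Borel sets of measure at most $t^C$. Here $c,C>0$ are universal, and no normalization of $\mu$ is assumed. We deduce this from an analytic statement: up to universal constants, every defective log-Sobolev inequality for $\mu$, and hence every entropy-energy inequality, can be tested on exponentials of linear functions. The proof cuts $\mu$ into convex cells, none of them too small, each of which becomes subgaussian after a small tilt. It relies on the recent solutions of the Kannan-Lov\'asz-Simonovits conjecture and of Bizeul's log-Sobolev conjecture, the latter being the case of zero defect.
\end{abstract}

\section{Introduction}

In this paper a probability measure $\mu$ in $\R^n$ is called log-concave if it has a density $e^{-V}$ with $V:\R^n\to\R\cup\{+\infty\}$ convex. The main example is the uniform measure on a convex body. The boundary measure of a Borel set $A\subseteq\R^n$ is
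\[
\mu^+(A)=\liminf_{\varepsilon\to0^+}\frac{\mu(A_\varepsilon)-\mu(A)}{\varepsilon},
\]
where $A_\varepsilon$ is the Euclidean $\varepsilon$-neighborhood of $A$. For $0<t\le1/2$, the \emph{Gaussian isoperimetric constant of $\mu$ at scale $t$} is
\[
\kappa_\mu(t)=\inf\left\{\frac{\mu^+(A)}{\mu(A)\sqrt{\log(1/\mu(A))}}\ ;\ 0<\mu(A)\le t\right\}.
\]
Write $\kappa^{\fl}_\mu(t)$ for the same infimum taken over half-spaces only. This quantity is read off from the one-dimensional marginals of $\mu$, and clearly $\kappa_\mu\le\kappa_\mu^{\fl}$. We prove a converse.

\begin{theorem}\label{thm1}
For any log-concave probability measure $\mu$ in $\R^n$ and any $0<t\le1/2$,
\[
\kappa_\mu(t^C)\ \ge\ c\,\kappa^{\fl}_\mu(t),
\]
where $c,C>0$ are universal constants.
\end{theorem}

The exponent $C$ cannot be replaced by $1$. In a planar disc, a cap of small area $t$ is cut off by a chord of length of order $t^{1/3}$, while a circular arc of length of order $t^{1/2}$ cuts off the same area. Hence $C\ge4/3$.

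\medskip
Theorem \ref{thm1} has an analytic counterpart. Set $\ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\cdot\log\int g\,d\mu$, and consider the log-Sobolev inequality with coefficient $s>0$ and defect $b\ge0$,
\begin{equation}\label{lsi}
\ent_\mu(f^2)\le s\int_{\R^n}|\nabla f|^2\,d\mu+b\int_{\R^n}f^2\,d\mu .
\end{equation}

\begin{theorem}\label{thm2}
Let $\mu$ be a log-concave probability measure in $\R^n$, let $s>0$ and $b\ge0$. Assume that for every $\theta\in\R^n$ the function $f(x)=e^{\langle\theta,x\rangle}$ belongs to $L^2(\mu)$ and satisfies \eqref{lsi}. Then for every bounded Lipschitz function $f$,
\[
\ent_\mu(f^2)\le Cs\int_{\R^n}|\nabla f|^2\,d\mu+Cb\int_{\R^n}f^2\,d\mu,
\]
where $C>0$ is a universal constant.
\end{theorem}

The defect allows \eqref{lsi} to describe $\mu$ below its largest length scale. For the box $[0,R]^k\times[0,1]^{n-k}$ with $k\ge1$ and $R\ge2$, the Poincar\'e and log-Sobolev constants are of order $R^2$, whatever the value of $k$. On the other hand, \eqref{lsi} holds with $s$ of order one and $b$ of order $k\log R$.

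The family of all inequalities \eqref{lsi} satisfied by $\mu$ is its entropy-energy profile, which governs the $L^p$ to $L^q$ bounds for the associated heat semigroup \cite[Chapters 5 and 7]{BGL}. A non-negative, concave, non-decreasing function on $[0,\infty)$ is an infimum of functions $x\mapsto b+sx$ with $b\ge0$ and $s>0$. Theorem \ref{thm2} therefore determines the whole profile.

\begin{corollary}
Let $\mu$ be a log-concave probability measure in $\R^n$ whose Laplace transform is finite everywhere. Let $\Phi:[0,\infty)\to[0,\infty)$ be concave and non-decreasing. Assume that
\[
\ent_\mu(f^2)\le\Phi\left(\int_{\R^n}|\nabla f|^2\,d\mu\right)
\]
whenever $f$ is log-affine and $\int f^2d\mu=1$. Then the same inequality, with $C\Phi$ in place of $\Phi$, holds for all bounded Lipschitz $f$ with $\int f^2d\mu=1$.
\end{corollary}

The idea that linear functions are almost extremal for log-concave measures goes back to Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS}, whose conjecture amounts to a statement about sets of measure $1/2$. Two of its consequences, the slicing and thin-shell conjectures, were proved by Klartag and Lehec \cite{KLslicing,KLthin}. Proofs of the KLS conjecture itself were then given by Bizeul, Klartag and Lehec \cite{BKL}, by Song and Zhang \cite{SZ} and by Balasubramanian and Kasiviswanathan \cite{BK}.

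For small sets one expects more. Bobkov \cite{Bobkov} and Barthe and Kolesnikov \cite{BaK} obtained Gaussian and stronger isoperimetric inequalities from the tails of the Euclidean norm, with bounds that deteriorate as the dimension grows. E.~Milman \cite{EM} showed that concentration of all Lipschitz functions implies isoperimetry, with no dependence on the dimension. Bizeul \cite{Bizeul} conjectured that subgaussian linear functions suffice for the log-Sobolev inequality, and this was proved in the recent preprint \cite{OAI}.

The theorem of \cite{OAI} is the case $b=0$ of Theorem \ref{thm2}, and it corresponds to $t=1/2$ in Theorem \ref{thm1}. It is the closest earlier result. Like the KLS theorem, it identifies one constant attached to $\mu$, whereas Theorems \ref{thm1} and \ref{thm2} identify a function of the scale.

Let us indicate the limits of these results. We use the KLS theorem and the theorem of \cite{OAI}, both currently available as preprints, and we give no new proof of either. At scales where the isoperimetric ratio of half-spaces grows more slowly than in the Gaussian case, Theorem \ref{thm1} yields only a Gaussian minorant of the isoperimetric profile. The conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}, which concerns all norms, is not settled here.

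\medskip
Our proof passes through a decomposition of $\mu$. As in \cite{KLthin}, we consider the logarithmic Laplace transform and the exponential tilts,
\[
\Lambda(\theta)=\log\int_{\R^n}e^{\langle\theta,x\rangle}d\mu(x),\qquad
d\mu_\theta(x)=e^{\langle\theta,x\rangle-\Lambda(\theta)}d\mu(x).
\]
Write $D(\eta\|\mu)=\int\log(d\eta/d\mu)\,d\eta$ for the relative entropy. After a dilation we may take $s=4$. The assumption of Theorem \ref{thm2} then says that $\Lambda$ is finite and
\begin{equation}\label{hyp}
D(\mu_\theta\|\mu)\le b+|\theta|^2\qquad\text{for all }\theta\in\R^n .
\end{equation}

\begin{theorem}\label{thm3}
Let $\mu$ be a log-concave probability measure in $\R^n$ such that $\Lambda$ is finite and \eqref{hyp} holds with $b\ge1$. Then $\R^n$ is a finite union of convex polyhedra $K_j$ with disjoint interiors, and there are vectors $\theta_j\in\R^n$, such that for every $j$,
\[
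\mu(K_j)\ge e^{-Cb},\qquad|\theta_j|^2\le Cb,
\]
and the probability measure $\nu_j$ proportional to $e^{\langle\theta_j,x\rangle}1_{K_j}(x)\,d\mu(x)$ satisfies
\begin{equation}\label{subg}
\log\int_{\R^n}e^{\langle\xi,\,x-\bc(\nu_j)\rangle}\,d\nu_j(x)\le4|\xi|^2\qquad\text{for all }\xi\in\R^n.
\end{equation}
\end{theorem}

Here $\bc(\nu)$ is the barycenter of $\nu$. The sets $K_j$ are the Voronoi cells of a net in the set $Z$ of barycenters of the measures of relative entropy at most $2b$. The main task is to cover $Z$ by $e^{Cb}$ balls of radius $C\sqrt b$. The diameter of $Z$ may be exponential in $b$, so we cannot afford to lose a factor $e^{Cb}$ each time the radius is halved.

In Section \ref{sec2} we show that \eqref{hyp} leaves room for only a few directions of large variance. In Section \ref{sec3} we attach to every $a\in Z$ a measure $\eta_a$ with barycenter $a$, bounded covariance and entropy at most $26b$. We show, by the KLS theorem, that $\eta_a$ is almost as well localized as the pieces of decompositions of much larger entropy. This is the main new step, and it prevents the losses from accumulating. In Section \ref{sec4} we use the measures $\eta_a$ as a noisy channel in order to halve the radius of a covering. Section \ref{sec5} completes the proofs.

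\medskip
We write $|x|$ for the Euclidean norm, $\cov$ for the covariance matrix, $h$ for differential entropy and $I(X;Y)$ for mutual information. Inequalities between symmetric matrices refer to the positive semi-definite order. A set is $r$-separated if its distinct points are at distance at least $r$. The letters $c,C,C'$ stand for positive universal constants that may differ between occurrences, while $L,m,C_0,C_1,C_2$ are universal constants that stay fixed.

\section{Barycenters and wide directions}\label{sec2}

We begin with the three deep results that we use. In each of them $\eta$ is a log-concave probability measure in $\R^k$, for an arbitrary $k\ge1$.

\begin{itemize}
\item[(A)] \emph{The slicing theorem} \cite{KLslicing}. The density of $\eta$ is at most $C^k(\det\cov\eta)^{-1/2}$. In particular $h(\eta)\ge\frac12\log\det\cov\eta-C'k$.

\item[(B)] \emph{The KLS theorem} \cite{BK,BKL,SZ}. If $\cov\eta\le\id$, then $\var_\eta(\varphi)\le C\int|\nabla\varphi|^2d\eta$ for all Lipschitz $\varphi$. A Poincar\'e inequality implies exponential concentration \cite{GM}, so for $1$-Lipschitz $\varphi$ and $|\delta|\le c$ we also have
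\[
\log\int e^{\delta\varphi}\,d\eta\le\delta\int\varphi\,d\eta+C\delta^2 .
\]

\item[(C)] \emph{The subgaussian log-Sobolev theorem} \cite[Theorem 1.1]{OAI}. If $\eta$ is centered and $\int e^{\langle x,u\rangle^2/\sigma^2}d\eta\le2$ for all unit vectors $u$, then $\ent_\eta(f^2)\le C\sigma^2\int|\nabla f|^2d\eta$ for all $f\in\mathcal C_c^\infty(\R^k)$.
\end{itemize}
A bound such as \eqref{subg} implies the assumption of (C), after centering, with a universal $\sigma$.

\medskip
From here until the end of Section \ref{sec4}, the measure $\mu$ satisfies the assumptions of Theorem \ref{thm3}, and we abbreviate $D(\eta)=D(\eta\|\mu)$. We will often use the Gibbs inequality
\begin{equation}\label{gibbs}
\int g\,d\eta\le D(\eta)+\log\int e^g\,d\mu ,
\end{equation}
and the chain rule
\begin{equation}\label{chain}
\E\,D\big(\mathrm{Law}(X\mid Y)\big)=D\big(\mathrm{Law}(X)\big)+I(X;Y).
\end{equation}

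Let $\Omega$ be the interior of the support of $\mu$, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. The following facts are standard. The map $\nabla\Lambda(\theta)=\bc(\mu_\theta)$ is a diffeomorphism from $\R^n$ onto $\Omega$, with derivative $\cov\mu_\theta$ and inverse $\nabla\Lambda^*$. The function $\Lambda^*$ is non-negative, has compact sublevel sets, and is infinite outside $\Omega$. Moreover $\Lambda^*(\bc(\eta))\le D(\eta)$, with equality when $\eta$ is a tilt of $\mu$. Thus \eqref{hyp} reads
\begin{equation}\label{eik}
\Lambda^*\le b+|\nabla\Lambda^*|^2\qquad\text{in }\Omega .
\end{equation}
Our main object is the compact convex set
\[
Z=\{a\in\R^n\,;\,\Lambda^*(a)\le2b\}\subseteq\Omega .
\]

\begin{lemma}\label{lem_dist}
If $\eta$ is a probability measure with $D(\eta)<\infty$, then $\dist(\bc(\eta),Z)\le3\sqrt{D(\eta)}$.
\end{lemma}

\begin{proof}
Let $a=\bc(\eta)$ and let $z\in\Omega$ minimize $\sqrt{\Lambda^*(z)}+|z-a|/3$. Comparison with the point $a$ gives $|z-a|\le3\sqrt{D(\eta)}$. If $z\notin Z$, then \eqref{eik} gives $|\nabla\Lambda^*(z)|^2\ge\Lambda^*(z)/2$. The gradient of $\sqrt{\Lambda^*}$ at $z$ then has norm at least $1/\sqrt8>1/3$, which contradicts minimality.
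\end{proof}

The next proof uses the change of variables $\theta\mapsto\nabla\Lambda(\theta)$ in the manner of Klartag \cite{Kpert}.

\begin{lemma}\label{lem_wide}
There is a universal constant $L\ge2$ with the following property. If $\eta$ is a log-concave probability measure in $\R^n$ and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\cov\eta$, then
\[
\sum_{\lambda_i\ge L}\log\lambda_i\le16b+4D(\eta).
\]
\end{lemma}

\begin{proof}
Let $E$ be spanned by the eigenvectors with $\lambda_i\ge L$. We may assume that $k=\dim E\ge1$ and $D(\eta)<\infty$. Let $\mu_E$ and $\eta_E$ be the marginals on $E$. Write the density of $\mu_E$ as $e^{-V}$, with $V$ convex and lower semi-continuous, and let $v=V(x_0)$ be the minimum of $V$. By convexity,
\[
\int_Ee^{(V-v)/2}\,d\mu_E=\int_Ee^{-(V(x)+V(x_0))/2}\,dx\le\int_Ee^{-V((x+x_0)/2)}\,dx=2^k .
\]
By the Gibbs inequality, any probability measure $\zeta$ on $E$ with $d=D(\zeta\|\mu_E)<\infty$ satisfies
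\begin{equation}\label{Vbound}
\int V\,d\zeta\le v+2d+2k,\qquad h(\zeta)=\int V\,d\zeta-d\le v+d+2k .
\end{equation}

We claim that $v\le4b+10k$. Let $B\subseteq E$ be a unit cube centered at the origin. For $\theta\in B$, the tilt $\zeta_\theta$ of $\mu_E$ satisfies $D(\zeta_\theta\|\mu_E)=D(\mu_\theta)\le b+k$. By Jensen's inequality and \eqref{Vbound},
\[
V(\bc(\zeta_\theta))\le v+2b+4k .
\]
Since $\int e^{-V}=1$, the set $\{\bc(\zeta_\theta)\,;\,\theta\in B\}$ has volume at most $e^{v+2b+4k}$. This volume equals $\int_B\det\cov\zeta_\theta\,d\theta$. Hence $\log\det\cov\zeta_\theta\le v+2b+4k$ for some $\theta\in B$. Gaussians maximize entropy for a given covariance, so for this $\theta$ we have $h(\zeta_\theta)\le v/2+b+4k$. Therefore
\[
b+k\ge D(\zeta_\theta\|\mu_E)\ge v-h(\zeta_\theta)\ge v/2-b-4k,
\]
and the claim follows.

The marginal $\eta_E$ is log-concave and $D(\eta_E\|\mu_E)\le D(\eta)$. By (A), \eqref{Vbound} and the claim,
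\[
\frac12\sum_{\lambda_i\ge L}\log\lambda_i\le4b+D(\eta)+Ck ,
\]
with $C$ independent of $L$. If $\log L\ge4C$, then $Ck$ is at most half of the left-hand side.
\end{proof}

\begin{corollary}\label{cor_obs}
Let $a\in Z$, and let $X$ be distributed according to the tilt of $\mu$ with barycenter $a$. Then there is a random vector $Y_0$ such that
\[
I(X;Y_0)\le24b\qquad\text{and}\qquad\E\cov(X\mid Y_0)\le L\cdot\id .
\]
\end{corollary}

\begin{proof}
The law of $X$ is log-concave, with relative entropy at most $2b$. Let $E$ be the subspace associated with it in the previous proof, and let $P$ be the orthogonal projection onto $E$. Set $Y_0=PX+G$, where $G$ is an independent standard Gaussian vector in $E$. Then
\[
I(X;Y_0)\le\frac12\sum_{\lambda_i\ge L}\log(1+\lambda_i)\le\sum_{\lambda_i\ge L}\log\lambda_i\le24b .
\]
The estimator $Y_0+(\id-P)a$ of $X$ has error $(\id-P)(X-a)-G$. This error is centered, with covariance at most $L\cdot\id$. The conditional expectation does at least as well in every direction.
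\end{proof}

\section{Tilts with bounded covariance}\label{sec3}

This section is devoted to the following proposition. Its point is that the entropy of $\eta_a$ is bounded once and for all, however much information $Y$ carries.

\begin{proposition}\label{prop_eta}
For every $a\in Z$ there is a log-concave probability measure $\eta_a$ such that
\begin{equation}\label{eta}
\bc(\eta_a)=a,\qquad\cov\eta_a\le L\cdot\id,\qquad D(\eta_a)\le26b,
\end{equation}
and such that the following holds. Let $(X,Y)$ be any pair of random variables with $\E X=a$ and $\E\cov(X\mid Y)\le L\cdot\id$. Then for every convex, $1$-Lipschitz function $\varphi:\R^n\to[0,\infty)$,
\begin{equation}\label{compare}
\int_{\R^n}\varphi(x-a)\,d\eta_a(x)\le\E\,\varphi\big(X-\E[X\mid Y]\big)+C\sqrt{D(\mathrm{Law}(X))+I(X;Y)} .
\end{equation}
\end{proposition}

Fix $a\in Z$ and a function $\varphi$ as above. For $t\ge0$, $\theta\in\R^n$ and a positive semi-definite matrix $Q$, consider the convex function
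\[
W_{t,\theta,Q}(y)=t\varphi(y)-\langle\theta,y\rangle+\langle Qy,y\rangle ,
\]
and define
\begin{equation}\label{defF}
F(t)=\sup_{\theta\in\R^n,\,Q\ge0}\left\{-L\tr Q-\log\int_{\R^n}e^{-W_{t,\theta,Q}(x-a)}\,d\mu(x)\right\}.
\end{equation}
We bound $F$ from above by Pr\'ekopa's theorem, and from below by the KLS theorem.

\begin{lemma}\label{lem_upper}
For $(X,Y)$ as in Proposition \ref{prop_eta} and $t\ge0$,
\[
F(t)\le D(\mathrm{Law}(X))+I(X;Y)+t\,\E\,\varphi\big(X-\E[X\mid Y]\big).
\]
\end{lemma}

\begin{proof}
Fix $W=W_{t,\theta,Q}$ and let $\rho$ be the density of $\mu$. The function
\[
g(z)=-\log\int_{\R^n}e^{-W(x-z)}\,d\mu(x)=-\log\int_{\R^n}e^{-W(y)}\rho(y+z)\,dy
\]
is finite, and it is convex by Pr\'ekopa's theorem. Write $M=\E[X\mid Y]$. We apply Jensen's inequality, then \eqref{gibbs} to the conditional law of $X$, and then \eqref{chain}. This gives
\[
g(a)\le\E g(M)\le D(\mathrm{Law}(X))+I(X;Y)+\E W(X-M).
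\]
It remains to note that $\E W(X-M)\le t\,\E\varphi(X-M)+L\tr Q$.
\end{proof}

\begin{lemma}\label{lem_max}
For every $t\ge0$ the supremum in \eqref{defF} is attained. At a maximizer $(\theta,Q)$, the probability measure $\eta_{a,t}$ proportional to $e^{-W_{t,\theta,Q}(x-a)}d\mu(x)$ is log-concave, with barycenter $a$ and covariance at most $L\cdot\id$. Moreover $D(\eta_{a,0})=F(0)$.
\end{lemma}

\begin{proof}
Choose $0<r\le1/2$ so that the closed ball of radius $2r$ around $a$ lies in $\Omega$. Given $\theta$, take a unit vector $u$ with $\theta=|\theta|u$, and apply \eqref{gibbs} to the uniform measure on the ball of radius $r$ around $a+ru$. We find that the expression in \eqref{defF} is at most
\[
-(L-4r^2)\tr Q-r|\theta|+B,
\]
where $B$ does not depend on $(\theta,Q)$. The expression is also continuous, so a maximizer exists.

Differentiation in $\theta$ shows that $\bc(\eta_{a,t})=a$. Replacing $Q$ by $Q+\varepsilon\,u\otimes u$, for an arbitrary unit vector $u$ and $\varepsilon\to0^+$, shows that $\cov\eta_{a,t}\le L\cdot\id$. Replacing $Q$ by $(1\pm\varepsilon)Q$ shows that $\tr(Q\cov\eta_{a,t})=L\tr Q$. For $t=0$ we thus have $\int W_{0,\theta,Q}(x-a)\,d\eta_{a,0}=L\tr Q$, which means that $D(\eta_{a,0})=F(0)$.
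\end{proof}

Choose one maximizer for each $t$, and set $\psi(t)=\int\varphi(x-a)\,d\eta_{a,t}(x)$.

\begin{lemma}\label{lem_lower}
For all $t\ge0$ we have $F(t)\ge t\,\psi(0)-Ct^2$.
\end{lemma}

\begin{proof}
We use the maximizer at time $t$ as a competitor at time $t+\delta$, and we apply (B) to a dilate of $\eta_{a,t}$. For $|\delta|\le c$ with $t+\delta\ge0$, this gives
\begin{equation}\label{step}
F(t+\delta)\ge F(t)-\log\int e^{-\delta\varphi(x-a)}\,d\eta_{a,t}(x)\ge F(t)+\delta\,\psi(t)-C\delta^2 .
\end{equation}
Let $0<\delta\le c$. Adding \eqref{step} for the pairs $(t,\delta)$ and $(t+\delta,-\delta)$, we get $\psi(t+\delta)\ge\psi(t)-2C\delta$. Consequently $\psi(t)\ge\psi(0)-2Ct$ for all $t\ge0$. Summing \eqref{step} along a fine partition of $[0,t]$ now yields $F(t)\ge F(0)+t\psi(0)-3Ct^2$. Finally $F(0)\ge0$, as is seen from $\theta=0$ and $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_eta}]
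Set $\eta_a=\eta_{a,0}$, whose definition does not involve $\varphi$. Lemma \ref{lem_upper}, applied to the pair from Corollary \ref{cor_obs}, gives $F(0)\le26b$. Hence \eqref{eta} follows from Lemma \ref{lem_max}. By Lemmas \ref{lem_upper} and \ref{lem_lower}, for every $t>0$,
\[
\psi(0)\le\E\,\varphi\big(X-\E[X\mid Y]\big)+\frac{D(\mathrm{Law}(X))+I(X;Y)}{t}+Ct .
\]
Optimizing in $t$ proves \eqref{compare}.
\end{proof}

\section{Covering the set of barycenters}\label{sec4}

The aim of this section is to construct the cells of Theorem \ref{thm3}.

\begin{proposition}\label{prop_cover}
There is a finite set $T\subseteq Z$ such that every point of $Z$ is within distance $C\sqrt b$ of $T$, and every Voronoi cell of $T$ has $\mu$-measure at least $e^{-54b}$.
\end{proposition}

Voronoi cells are useful for the following reason. Suppose that $Z$ is covered by the balls of radius $r$ centered at distinct points $z_1,\dots,z_N$, and let $K_1,\dots,K_N$ be their closed Voronoi cells. If a probability measure $\zeta$ with $D(\zeta)<\infty$ is supported in $K_j$, then $\bc(\zeta)\in K_j$ by convexity. Hence, by Lemma \ref{lem_dist},
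\begin{equation}\label{vor}
|\bc(\zeta)-z_j|=\min_i|\bc(\zeta)-z_i|\le r+3\sqrt{D(\zeta)} .
\end{equation}

Let us call a pair of positive numbers $(R,q)$ \emph{admissible} if for every $a\in Z$ and every set $U$ of at most $e^q$ unit vectors,
\[
\int_{\R^n}\max_{u\in U}\,\langle x-a,u\rangle^2\,d\eta_a(x)\le R^2 .
\]
We will show that a covering of $Z$ produces an admissible pair, and that an admissible pair produces a finer covering.

\begin{lemma}\label{lem_adm}
There is a universal constant $C_0$ with the following property. If $q\ge b$, $r\ge C_0\sqrt q$, and $Z$ is covered by at most $e^q$ balls of radius $r$, then $(3r,q)$ is admissible.
\end{lemma}

\begin{proof}
Fix $a$ and $U$, and set $\varphi(y)=\max_{u\in U}|\langle y,u\rangle|$. Let $(X,Y_0)$ be the pair from Corollary \ref{cor_obs}. Let $J$ be the index of the Voronoi cell containing $X$, and put $Y=(Y_0,J)$. Further conditioning decreases the expected covariance, so $\E\cov(X\mid Y)\le L\cdot\id$. Choose $w\in U\cup(-U)$, as a function of $(X,Y)$, so that
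\[
\varphi(X-\E[X\mid Y])=\langle X-\E[X\mid Y],w\rangle .
\]
The variables $J$ and $w$ take at most $e^q$ and $2e^q$ values. Hence
\begin{equation}\label{info}
D(\mathrm{Law}(X))+I(X;(Y,w))\le26b+2q+1\le29q .
\end{equation}
The conditional laws of $X$ given $Y$ and given $(Y,w)$ are both supported in $K_J$. By \eqref{vor}, \eqref{chain}, \eqref{info} and Jensen's inequality,
\begin{align*}
\E\,\varphi(X-\E[X\mid Y])&=\E\big\langle\E[X\mid Y,w]-\E[X\mid Y],\,w\big\rangle\\
&\le\E\big|\E[X\mid Y,w]-z_J\big|+\E\big|\E[X\mid Y]-z_J\big|\le2r+6\sqrt{29q}.
\end{align*}
Proposition \ref{prop_eta} now gives $\int\varphi(x-a)\,d\eta_a\le2r+C\sqrt q$. By (B), the variance of $\varphi(x-a)$ under $\eta_a$ is at most a universal constant. Its $L^2(\eta_a)$-norm is therefore at most $2r+C_0\sqrt q\le3r$, for a suitable $C_0$.
\end{proof}

\begin{lemma}\label{lem_coarse}
Let $(R,q)$ be admissible, and let $T\subseteq Z$ be a $5R$-separated set with $\#T\le e^q$. Then every Voronoi cell of $T$ has $\mu$-measure at least $e^{-54b}$. In particular $\#T\le e^{54b}$.
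\end{lemma}

\begin{proof}
We may assume that $\#T\ge2$. Fix $a\in T$, let $K$ be its cell, and let $U$ consist of the vectors $(a'-a)/|a'-a|$ with $a'\in T\setminus\{a\}$. A point $x$ with $\max_{u\in U}|\langle x-a,u\rangle|\le2R$ belongs to $K$. Hence $\eta_a(K)\ge1/2$ by Markov's inequality. Applying \eqref{gibbs} to $g=1_K\log(1/\mu(K))$ we get
\[
\frac12\log\frac1{\mu(K)}\le D(\eta_a)+\log2\le27b .\qedhere
\]
\end{proof}

To go below the scale $R$, we identify $a$ from a bounded number of samples of $\eta_a$. The argument combines Maurey's empirical method with the idea of reducing variance by conditioning on few observations, as in correlation rounding and in Eldan's low-entropy decompositions \cite{Eldan}. Set $m=10^7$.

\begin{lemma}\label{lem_fine}
Let $(R,q)$ be admissible, and let $T\subseteq Z$ be an $(R/6)$-separated set with $(\#T)^m\le e^q$. Then $\#T\le e^{C_1b}$, where $C_1$ is a universal constant.
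\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_coarse} to a maximal $5R$-separated subset of $T$. It shows that $T$ is covered by at most $e^{54b}$ balls of radius $5R$. We may thus assume that $T$ lies in one such ball.

Let $A$ be uniformly distributed in $T$. Given $A$, let $X_1,\dots,X_m$ be independent with law $\eta_A$. Put
\[
v_k=\E\big|A-\E[A\mid X_1,\dots,X_k]\big|^2,
\]
so that $25R^2\ge v_0\ge v_1\ge\dots\ge v_m$. We claim that for $0\le k<m$,
\begin{equation}\label{rec}
v_{k+1}\le R\sqrt{v_k-v_{k+1}+v_{k+1}/m}.
\end{equation}

By the concavity of the square root, it suffices to prove this conditionally on $X_1,\dots,X_k$. In this paragraph all expectations are conditional on these variables. Write $X=X_{k+1}$ and
\[
\bar a=\E A,\qquad M=\E[A\mid X],\qquad v=\E|A-\bar a|^2,\qquad v'=\E|A-M|^2 .
\]
Then $\E|M-\bar a|^2=v-v'$. Given $(A,X)$, draw $m$ independent samples from the conditional law of $A$ given $X$, and let $\hat A$ be their average. Thus
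\[
\E[\hat A\mid A,X]=M\qquad\text{and}\qquad\E|\hat A-\bar a|^2=v-v'+v'/m .
\]
Since $\E[X\mid A]=A$,
\[
\E\langle X-A,\hat A-\bar a\rangle=\E\langle X,M-\bar a\rangle-\E\langle A,M-\bar a\rangle
=\E\langle X,A-\bar a\rangle-\E|M-\bar a|^2=v' .
\]
The vector $\hat A-\bar a$ takes at most $(\#T)^m\le e^q$ values. Let $U$ be the set of directions of its non-zero values. If $U$ is empty then $v'=0$. Otherwise, by the Cauchy-Schwarz inequality and admissibility,
\[
v'\le\Big(\E\max_{u\in U}\langle X-A,u\rangle^2\Big)^{1/2}\big(\E|\hat A-\bar a|^2\big)^{1/2}\le R\sqrt{v-v'+v'/m}.
\]
This proves \eqref{rec}.

There exists $k<m$ with $v_k-v_{k+1}\le25R^2/m$. For this $k$, inequality \eqref{rec} gives
\[
v_m\le v_{k+1}\le R^2\sqrt{50/m}\le R^2/288 .
\]
With probability at least $1/2$, the point $\E[A\mid X_1,\dots,X_m]$ is therefore at distance less than $R/12$ from $A$. In this event $A$ is the unique point of $T$ closest to it. By Fano's inequality,
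\[
\frac12\log\#T\le\log2+I(A;(X_1,\dots,X_m))\le\log2+\E D\big(\eta_A^{\otimes m}\,\|\,\mu^{\otimes m}\big)\le1+26mb .\qedhere
\]
\end{proof}

It is essential that the bound in Lemma \ref{lem_fine} does not depend on $q$.

\begin{proof}[Proof of Proposition \ref{prop_cover}]
Set $q=m(C_1+1)b$ and $r_0=C_0\sqrt q$. Call a number $r>0$ \emph{good} if $Z$ is covered by at most $e^{C_1b}$ balls of radius $r$.

Suppose that $r\ge r_0$ is good. By Lemma \ref{lem_adm} the pair $(3r,q)$ is admissible. It follows that
\begin{equation}\label{sep}
\text{every $(r/2)$-separated subset of $Z$ has at most $e^{C_1b}$ points.}
\end{equation}
Indeed, otherwise there would be such a subset with exactly $\lfloor e^{C_1b}\rfloor+1\le e^{q/m}$ points, contrary to Lemma \ref{lem_fine}. By considering a maximal $(r/2)$-separated subset we see that $r/2$ is good.

Since $Z$ is bounded, $2^jr_0$ is good for large $j$. By induction, $r_0$ is good. Thus $(3r_0,q)$ is admissible and \eqref{sep} holds with $r=r_0$. Let $T$ be a maximal $15r_0$-separated subset of $Z$. Every point of $Z$ is within distance $15r_0\le C\sqrt b$ of $T$. Moreover $\#T\le e^{C_1b}\le e^q$, so Lemma \ref{lem_coarse} applies to $T$.
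\end{proof}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $K_j$ be the Voronoi cells of the set $T=\{z_j\}$ from Proposition \ref{prop_cover}. Let $\mu^j$ be the conditioning of $\mu$ on $K_j$, and let $\Lambda_j$ be its logarithmic Laplace transform.

Fix $\theta\in\R^n$, let $\zeta$ be the corresponding tilt of $\mu^j$, and put $d=D(\zeta\|\mu^j)$. Then $D(\zeta\|\mu)\le d+54b$, and \eqref{vor} gives $|\bc(\zeta)-z_j|\le C\sqrt b+3\sqrt d$. Hence
\[
\Lambda_j(\theta)-\langle\theta,z_j\rangle=\langle\theta,\bc(\zeta)-z_j\rangle-d
\le C\sqrt b\,|\theta|+\frac94|\theta|^2\le C'b+3|\theta|^2 .
\]
The smooth function $\Psi(\theta)=\Lambda_j(\theta)-\langle\theta,z_j\rangle-4|\theta|^2$ thus satisfies $\Psi(0)=0$ and $\Psi(\theta)\le C'b-|\theta|^2$. It attains its maximum at a point $\theta_j$ with $|\theta_j|^2\le C'b$. Since $\nabla\Psi(\theta_j)=0$, the inequality $\Psi(\theta_j+\xi)\le\Psi(\theta_j)$ can be written as
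\[
\Lambda_j(\theta_j+\xi)-\Lambda_j(\theta_j)-\langle\nabla\Lambda_j(\theta_j),\xi\rangle\le4|\xi|^2 .
\]
This is \eqref{subg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We normalize so that $s=4$ and \eqref{hyp} holds. By cutoff and mollification, it suffices to consider $f\in\mathcal C_c^\infty(\R^n)$.

\smallskip
\emph{The case $b\ge1$.} We keep the notation of the previous proof. Fix $j$ such that $m_j=\int f^2d\mu^j>0$, and let $d\zeta=m_j^{-1}f^2d\mu^j$. The density of $\zeta$ with respect to $\nu_j$ is proportional to the square of $fe^{-\langle\theta_j,x\rangle/2}$. The measure $\nu_j$ is log-concave and satisfies \eqref{subg}, so (C) yields
\begin{equation}\label{cell}
D(\zeta\|\nu_j)\le\frac C{m_j}\int|\nabla f|^2\,d\mu^j+C|\theta_j|^2 .
\end{equation}
Next,
\[
D(\zeta\|\mu^j)=D(\zeta\|\nu_j)+\langle\theta_j,\bc(\zeta)-\bc(\nu_j)\rangle+\big[\langle\theta_j,\bc(\nu_j)\rangle-\Lambda_j(\theta_j)\big].
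\]
The term in brackets is the left-hand side of \eqref{subg} at $\xi=-\theta_j$, so it is at most $4|\theta_j|^2$. By the Gibbs inequality for $\nu_j$ and \eqref{subg}, the middle term is at most $D(\zeta\|\nu_j)+4|\theta_j|^2$. Together with \eqref{cell} and $|\theta_j|^2\le Cb$, this gives
\[
\ent_{\mu^j}(f^2)\le C\int|\nabla f|^2\,d\mu^j+Cb\,m_j .
\]
Write $p_j=\mu(K_j)$, and normalize so that $\int f^2d\mu=\sum_jp_jm_j=1$. Then $m_j\le1/p_j\le e^{Cb}$, and
\[
\ent_\mu(f^2)=\sum_jp_j\ent_{\mu^j}(f^2)+\sum_jp_jm_j\log m_j\le C\int|\nabla f|^2\,d\mu+C'b .
\]

\smallskip
\emph{The case $b<1$.} We may assume that $\mu$ is centered. Since \eqref{hyp} holds with $b=1$, Lemma \ref{lem_wide} with $\eta=\mu$ gives $\cov\mu\le C\cdot\id$. By (B), we have $\Lambda(\theta)\le C|\theta|^2$ for $|\theta|\le c$. For a unit vector $u$ and $\lambda\ge c$,
\[
\frac d{d\lambda}\,\frac{\Lambda(\lambda u)}\lambda=\frac{D(\mu_{\lambda u}\|\mu)}{\lambda^2}\le1+c^{-2}.
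\]
Therefore $\Lambda(\theta)\le C|\theta|^2$ for all $\theta$, and (C) gives the desired inequality with no defect at all.
\end{proof}

Two lemmas connect Theorem \ref{thm2} with isoperimetry. The first is one-dimensional.

\begin{lemma}\label{lem_half}
Let $\mu$ be log-concave with $\kappa^{\fl}_\mu(t)\ge1$, and put $p=\log(1/t)$. Then $\Lambda$ is finite, and $D(\mu_\theta\|\mu)\le p+2+4|\theta|^2$ for all $\theta\in\R^n$.
\end{lemma}

\begin{proof}
Write $\theta=\lambda u$ with $|u|=1$ and $\lambda\ge0$, and let $X$ have law $\mu$. The function $y\mapsto-\log\PP(\langle X,u\rangle\ge y)$ is an increasing $\mathcal C^1$-diffeomorphism from the interior of the support of $\langle X,u\rangle$ onto $(0,\infty)$. Let $g$ be its inverse. Then $\langle X,u\rangle=g(S)$, where $S$ is a standard exponential random variable. The assumption on half-spaces says that
\[
g'(x)\le x^{-1/2}\qquad\text{for }x\ge p .
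\]
In particular $\Lambda(\theta)<\infty$.

Under $\mu_\theta$, the variable $S$ has density $e^{\lambda g(x)-x-\Lambda(\theta)}$. The logarithmic derivative of this density is at most $-1/2$ for $x\ge x_0=\max\{p,4\lambda^2\}$. Hence $\mu_\theta(S\ge x_0+y)\le e^{-y/2}$ for $y\ge0$, and $\int S\,d\mu_\theta\le x_0+2$. Since $g$ is increasing, $e^{\Lambda(\theta)}\ge e^{\lambda g(x)-x}$ for every $x>0$. Thus
\[
D(\mu_\theta\|\mu)=\int\big(\lambda g(S)-\Lambda(\theta)\big)\,d\mu_\theta\le\int S\,d\mu_\theta\le x_0+2 .\qedhere
\]
\end{proof}

The second lemma is essentially Ledoux's semigroup argument \cite{Ledoux}, see also \cite{BaK}. We include a proof by Gaussian convolution, which needs no smoothness of $\mu$.

\begin{lemma}\label{lem_iso}
Let $\mu$ be log-concave, and assume that \eqref{lsi} holds for all bounded Lipschitz $f$. If $A$ is a Borel set with $\mu(A)=e^{-\ell}$ and $\ell\ge8(b+1)$, then $\mu^+(A)\ge c\,\mu(A)\sqrt{\ell/s}$.
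\end{lemma}

\begin{proof}
Put $\alpha=\mu(A)$ and $\tau=4s/\ell$. Let $X$ have law $\mu$, let $G$ be an independent standard Gaussian vector, and let $Y=X+\sqrt\tau G$. Define
\[
u(y)=\PP(X\in A\mid Y=y),\qquad f(x)=\E\,u(x+\sqrt\tau G),
\]
and
\[
\delta=\E\big(u(Y)-1_A(X)\big)^2=\E\,u(Y)(1-u(Y)).
\]
The function $f$ is Lipschitz, with $0\le f\le1$ and $\int f^2d\mu\le\int f\,d\mu=\alpha$. Moreover
\[
\nabla f(x)=\tau^{-1/2}\,\E\big[G\,\big(u(x+\sqrt\tau G)-1_A(x)\big)\big].
\]
By the Bessel and Jensen inequalities,
\[
\int|\nabla f|^2\,d\mu\le\delta/\tau\qquad\text{and}\qquad\int(f-1_A)^2\,d\mu\le\delta .
\]

Suppose that $\delta\le\alpha/4$. Then $\int_Af^2d\mu\ge\alpha/4$. The Gibbs inequality with $g=\ell\,1_A$, together with \eqref{lsi}, gives
\[
\frac{\alpha\ell}4-\alpha\le\ent_\mu(f^2)\le\frac{s\delta}\tau+b\alpha\le\frac{\alpha\ell}{16}+b\alpha .
\]
This contradicts $\ell\ge8(b+1)$. Hence $\delta>\alpha/4$.

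The conditional law $\pi_y$ of $X$ given $Y=y$ is $\tau^{-1}$-uniformly log-concave. By the isoperimetric inequality of Bakry and Ledoux \cite{BL}, it satisfies $u(y)(1-u(y))\le C\sqrt\tau\,\pi_y^+(A)$. By Fatou's lemma, $\E\,\pi_Y^+(A)\le\mu^+(A)$. Therefore $\alpha/4\le C\sqrt\tau\,\mu^+(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $\kappa^{\fl}_\mu(t)>0$. Both sides scale in the same way under dilations, so we may further assume that $\kappa^{\fl}_\mu(t)=1$. Let $p=\log(1/t)\ge\log2$.

By Lemma \ref{lem_half}, the assumption of Theorem \ref{thm2} holds with $s=16$ and $b=p+2$. Hence \eqref{lsi} holds for all bounded Lipschitz functions, with coefficient $C_2$ and defect $C_2p$, where $C_2$ is universal. Set $C=8C_2+12$. If $0<\mu(A)\le t^C$, then $\log(1/\mu(A))\ge8(C_2p+1)$, and Lemma \ref{lem_iso} gives
\[
\mu^+(A)\ge c\,\mu(A)\sqrt{\log(1/\mu(A))}.\qedhere
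\]
\end{proof}

\end{document}
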